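\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\cd{\overline{\mathbb{D}}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Pcal{\mathcal{P}}
\newcommand\Mgot{\mathfrak{M}}
\newcommand\dist{\mathrm{dist}}
\newcommand\rad{\mathrm{rad}}
\newcommand\Flux{\mathrm{Flux}}

\begin{document}

\begin{center}
{\bf\LARGE A direct construction of complete minimal\\[1mm] surfaces in minimally convex domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{5mm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
We give a short proof of the theorem of Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c, and L\'opez on approximation by complete proper conformal minimal immersions of bordered Riemann surfaces into minimally convex domains of $\R^3$ (see Theorem \ref{th:main}). Both properness and completeness come from one explicit deformation, in which a high power of an Ahlfors function is added to the spinor of the immersion (see Theorem \ref{th:RH}). The prerequisites are classical function theory on Riemann surfaces and the basic facts on Morse functions.

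\smallskip
\noindent{\bf Keywords}\hspace*{0.1cm} Minimal surface, minimally convex domain, spinor, Ahlfors function.

\smallskip
\noindent{\bf MSC (2020):}\hspace*{0.1cm} 53A10; 30E25, 32E30, 32H02.}
\end{quote}

\section{Introduction}\label{sec:intro}

Since Nadirashvili's discovery of a complete bounded minimal disc \cite{Na}, much work has gone into finding the domains of $\R^3$ that contain complete properly immersed minimal surfaces, and the conformal structures that such surfaces can carry. This paper gives an elementary proof of a general existence theorem on this question.

A smooth function on a domain $D\subset\R^3$ is {\em minimal strongly plurisubharmonic} if at each point its Hessian has positive trace on every $2$-plane. Equivalently, the two smallest eigenvalues of the Hessian have positive sum. The domain is {\em minimally convex} if it has an exhaustion function of this kind. The following result is due to Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c, and L\'opez.

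\begin{theorem}[Theorem 1.1 in \cite{ADFL2}]\label{th:main}
Let $D\subset\R^3$ be a minimally convex domain, $M$ a compact bordered Riemann surface, and $F_0\colon M\to D$ a conformal minimal immersion. For every compact set $K\subset\mathring M=M\setminus bM$ and every $\epsilon>0$ there is a complete proper conformal minimal immersion $F\colon\mathring M\to D$ such that $\|F-F_0\|<\epsilon$ on $K$ and $\Flux(F)=\Flux(F_0)$.
\end{theorem}

Here $M$ is connected and has nonempty smooth boundary $bM$. A {\em conformal minimal immersion} of $M$ is a conformal immersion of class $\Cscr^1(M)$ that is harmonic in $\mathring M$. Its {\em flux} assigns to a closed curve $\gamma$ the vector $\oint_\gamma\Im(\partial F)$. An immersion of $\mathring M$ is {\em complete} if it maps every divergent path to a path of infinite length.

The proof in \cite{ADFL2}, also presented in the monograph \cite[Chapters 6--8]{AFL}, has three main components. The first is a Riemann--Hilbert theorem for minimal surfaces, which is proved on discs and transferred to $M$ by gluing holomorphic sprays \cite{AF2,ADFL1}. It serves to push $F(bM)$ to higher levels of the exhaustion function, as Forstneri\v c and Globevnik \cite{FG1} did for holomorphic discs. The second is the construction of a new minimal strongly plurisubharmonic function at each critical point of index one. The third is the completeness lemma \cite[Lemma 4.1]{ADFL1}. It depends on the Mergelyan theorem for minimal surfaces and on the method of Forstneri\v c and Wold \cite{FW} for exposing boundary points. Exposing of points is still used in the recent paper \cite{AF3}.

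The present proof needs no gluing of sprays, no exposing of points, no Mergelyan theorem for minimal surfaces, and no auxiliary plurisubharmonic functions. After some preliminaries in Section \ref{sec:prelim}, it is given in Section \ref{sec:proof} and runs as follows.

We describe the immersion by a spinor $s\colon M\to\C^2\setminus\{0\}$ and add to $s$ the term
\begin{equation}\label{eq:ansatz}
	\sqrt{2N+1}\;h^N\bigl(U+h^{2N+1}V\bigr),\qquad N\gg1,
\end{equation}
where $h$ is holomorphic with $|h|=1$ on $bM$, and $U,V$ are meromorphic. This solves a Riemann--Hilbert problem along the whole boundary at once. The main observation is that the term \eqref{eq:ansatz} can then be made to dominate $s$ on a thin collar which {\em every} path to $bM$ must cross. Consequently, a deformation of size $r$ increases the intrinsic distance to $bM$ by a fixed multiple of $r$ (see Theorem \ref{th:RH}), and the completeness lemma follows in a few lines (see Lemma \ref{lem:complete}). The same deformation lifts the boundary through noncritical levels. It also lifts $F+w$ for any fixed continuous map $w$ (see Proposition \ref{prop:lifting}). To pass a critical level, we move the boundary curves above it by a small $w$, continue lifting, and then discard $w$.

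Several of these ideas are borrowed. For the disc, with $h(z)=z$, the deformation \eqref{eq:ansatz} is due to Alarc\'on and Forstneri\v c \cite[Lemma 3.1]{AF2} when $V=0$, and it is contained in the proof of \cite[Lemma 3.1]{ADFL1} in general. The period correction is a spinor version of the one in \cite{AF1}, and Lemma \ref{lem:discs} is an explicit variant of \cite[Lemma 3.1]{ADFL2}. High powers were used to create length by Jones \cite{Jo}, and the Pythagorean estimate in Lemma \ref{lem:complete} goes back to Nadirashvili \cite{Na}. Passing a critical level by a small nonholomorphic term which is later removed is Globevnik's device for discs in Stein manifolds \cite{Gl}; see also \cite[Appendix]{FG2}. What seems to be new is the global form of the deformation with its distance estimate, and the use of Globevnik's device for minimal surfaces. The other theorems of \cite{ADFL2} are not considered here.

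\section{Bordered Riemann surfaces and spinors}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean norm and $x\cdot y=\sum x_jy_j$ for the complex bilinear product on $\C^3$. The closed unit disc in $\C$ is $\cd$, and its boundary is $\T$. Fix $M$ and $F_0$ as in Theorem \ref{th:main} and a point $p_0\in\mathring M$. Let $\Mgot$ be the set of conformal minimal immersions $M\to\R^3$ having the same flux as $F_0$. For $F\in\Mgot$, let $\dist_F$ be the distance on $M$ induced by $F$, and put
\[
	\rad(F)=\dist_F(p_0,bM).
\]

\subsection{Classical function theory}
We regard $M$ as a domain in its double. By a theorem of Ahlfors \cite{Ah}, there is a nonconstant holomorphic function $h$ on a neighborhood of $M$ with $|h|=1$ on $bM$. The maximum principle and the Hopf lemma show that $|h|<1$ on $\mathring M$, that $h$ has a zero in $\mathring M$, and that $dh\ne0$ on $bM$. We fix $h$, and an open Riemann surface $R$, obtained by attaching thin collars to $M$, on which $h$ is holomorphic.

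We also fix piecewise smooth Jordan curves $\Gamma_1,\dots,\Gamma_l\subset\mathring M$, meeting only at $p_0$, whose union $\Gamma$ is a deformation retract of $M$. (If $M$ is a disc, then $l=0$, $\Gamma=\{p_0\}$, and all period conditions below are void.) The surface $R$ carries a holomorphic $1$-form without zeros, as well as holomorphic functions without zeros having any prescribed winding numbers along the $\Gamma_j$; see \cite[\S\S26, 28]{Fo}.

A {\em hole} of a compact set $S\subset R$ is a relatively compact component of $R\setminus S$. We need the Runge--Mergelyan theorem of Behnke--Stein and Bishop; see \cite[Section 2]{FFW}.

\begin{theorem}\label{th:Runge}
Let $S\subset R$ be a compact set with finitely many holes, and let $Z\subset R\setminus S$ be a finite set meeting each hole. Every continuous function on $S$ that is holomorphic in the interior of $S$ is a uniform limit on $S$ of meromorphic functions on $R$ with poles only in $Z$.
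\end{theorem}

We shall use it for $S=M$ and $S=\Gamma$ with $Z=\emptyset$, and for $S=bM$ with $Z$ consisting of a zero of $h$ in $\mathring M$.

\subsection{The spinor representation}
For $u,v\in\C^2$ set
\[
	\pi(u,v)=\bigl(u_1v_1-u_2v_2,\ i(u_1v_1+u_2v_2),\ u_1v_2+u_2v_1\bigr),\qquad \pi(u)=\pi(u,u).
\]
For $\lambda\in\C^3\setminus\{0\}$, the symmetric bilinear form $\lambda\cdot\pi(u,v)$ on $\C^2$ is nonzero and has determinant $-\lambda\cdot\lambda$. In particular, it is nondegenerate if $\lambda$ is real.

The map $u\mapsto\pi(u)$ is a two-sheeted covering from $\C^2\setminus\{0\}$ onto $\{z\in\C^3\setminus\{0\}:z\cdot z=0\}$. The vectors $\Re\pi(u)$ and $\Im\pi(u)$ are orthogonal and have length $\|u\|^2$, and $u\mapsto\Re\pi(u)\times\Im\pi(u)$ is the Hopf fibration $S^3\to S^2$. Since its fibres are connected, maps from intervals and from circles lift. This gives the following fact.
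\begin{itemize}
\item[($*$)] If $J\subset bM$ is open and $y\colon J\to\R^3\setminus\{0\}$ is continuous, then there is a continuous map $u\colon J\to S^3\subset\C^2$ with $y\cdot\pi(u)=0$.
\end{itemize}

By a {\em spinor} we mean a continuous map $s\colon M\to\C^2\setminus\{0\}$ that is holomorphic in $\mathring M$. It is {\em flat} if its image lies in a complex line through $0$. Every $F\in\Mgot$ satisfies
\begin{equation}\label{eq:spinor}
	2\partial F=\pi(s)\,\theta
\end{equation}
for some spinor $s$ and some holomorphic $1$-form $\theta$ without zeros on $R$. Indeed, start with any such form $\theta$. Multiply it by a holomorphic function without zeros whose winding number is odd on exactly those $\Gamma_j$ along which $2\partial F/\theta$ does not lift to a closed curve in $\C^2\setminus\{0\}$. The new quotient $2\partial F/\theta$ then lifts on $M$.

Let $\Pcal(s)=\bigl(\oint_{\Gamma_j}\pi(s)\theta\bigr)_{j=1}^l\in\C^{3l}$. If $\tilde s$ is a spinor with $\Pcal(\tilde s)=\Pcal(s)$, then the Weierstrass formula
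\begin{equation}\label{eq:W}
	\widetilde F(p)=F(p_0)+\Re\int_{p_0}^p\pi(\tilde s)\,\theta
\end{equation}
defines an immersion $\widetilde F\in\Mgot$ with length element $\|\tilde s\|^2|\theta|$.

\begin{lemma}\label{lem:periods}
Let $s$ be a spinor.
\begin{itemize}
\item[\rm(a)] If $s$ is flat, it is a uniform limit of nonflat spinors $\tilde s$ with $\Pcal(\tilde s)=\Pcal(s)$.
\item[\rm(b)] If $s$ is nonflat and spinors $\tilde s_N$ converge to $s$ uniformly on $\Gamma$, then for large $N$ there are holomorphic maps $T_N\colon R\to\C^{2\times2}$, tending to $0$ uniformly on $M$, such that $\Pcal((I+T_N)\tilde s_N)=\Pcal(s)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of (a)]
Write $s=fe$, where $f$ is a function and $e,e'$ is a basis of $\C^2$. Consider the functions $q=\sum_{k=1}^{2l+1}q_kh^k$ with $q_k\in\C$. The conditions
\[
	\oint_{\Gamma_j}qf^2\theta=\oint_{\Gamma_j}q^2f^2\theta=0,\qquad j=1,\dots,l,
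\]
are $2l$ homogeneous polynomial equations in $2l+1$ unknowns, so they have a nonzero solution. The corresponding function $q$ is nonconstant. For every $\tau\neq0$, the spinor $f(e+\tau qe')$ is then nonflat and has the same periods as $s$. Let $\tau\to0$.

\smallskip\noindent{\em Proof of (b).}
We claim that the derivative of $T\mapsto\Pcal((I+T)s)$ at $T=0$ is onto $\C^{3l}$. Otherwise there are $\lambda_1,\dots,\lambda_l\in\C^3$, not all zero, such that
\[
	\sum_{j=1}^l\oint_{\Gamma_j}\lambda_j\cdot\pi(s,Ts)\,\theta=0
\]
for all holomorphic $T\colon R\to\C^{2\times2}$. By Theorem \ref{th:Runge}, this holds for all continuous $T$ on $\Gamma$. Since $s$ has no zeros, $Ts$ is then an arbitrary continuous map $\Gamma\to\C^2$. Hence $s(\Gamma_j)$ lies in the kernel of the bilinear form $\lambda_j\cdot\pi$. If $\lambda_j\ne0$, this kernel has dimension at most one, so $s$ is flat by the identity principle. This contradiction proves the claim.

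Choose a space $E$ of holomorphic maps $T$, of dimension $3l$, on which the derivative is an isomorphism. The implicit function theorem, applied at $(0,s)$ to the map $(T,y)\mapsto\Pcal((I+T)y)$ on $E\times\Cscr(\Gamma,\C^2)$, gives $T_N\in E$ as required.
\end{proof}

\subsection{Model discs}
To vectors $u,v\in\C^2$ we associate the map $\alpha_{u,v}\colon\cd\to\R^3$ given by
\begin{equation}\label{eq:alpha}
	\alpha_{u,v}(\xi)=\Re\int_0^\xi\pi(u+zv)\,dz
	=\Re\Bigl(\xi\,\pi(u)+\xi^2\pi(u,v)+\tfrac13\xi^3\pi(v)\Bigr).
\end{equation}
For $v=0$ it parametrizes a flat round disc of radius $\|u\|^2$. Note that
\begin{equation}\label{eq:scale}
	\alpha_{\tau u,\tau^3v}(\xi)=\alpha_{u,v}(\tau^2\xi),\qquad 0\le\tau\le1.
\end{equation}
When $u$ and $v$ depend on a point $p$, we write $\alpha_p=\alpha_{u(p),v(p)}$.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Fix a minimal strongly plurisubharmonic exhaustion function $\rho\colon D\to\R$. After a small perturbation in the fine $\Cscr^2$ topology, we may assume that $\rho$ is a Morse function. Each sublevel set then contains only finitely many critical points. They have index $0$ or $1$, because the Hessian has at least two positive eigenvalues.

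We first find model discs along which $\rho$ increases.

\begin{lemma}\label{lem:discs}
Let $\Omega\subset D$ be open, and let $L\subset\Omega$ be a compact set without critical points of $\rho$. There is a constant $\kappa>0$ with the following property. For every open set $J\subset bM$ and every continuous map $f\colon J\to L$, there are bounded continuous maps $u,v\colon J\to\C^2$ such that
\[
	f(p)+\alpha_p(\xi)\in\Omega,\qquad
	\rho\bigl(f(p)+\alpha_p(\xi)\bigr)\ge\rho(f(p))+\kappa|\xi|^2
	\qquad(p\in J,\ \xi\in\cd).
\]
\end{lemma}

\begin{proof}
The set $Q=\{(x,u)\in L\times S^3:\nabla\rho(x)\cdot\pi(u)=0\}$ is compact. Let $H_x$ be the Hessian of $\rho$ at $x$, extended to a complex bilinear form. Since $\nabla\rho(x)$ is real and nonzero, the linear form $v\mapsto\nabla\rho(x)\cdot\pi(u,v)$ is nonzero. Hence the equation
\[
	\nabla\rho(x)\cdot\pi(u,v)+\tfrac14H_x\bigl(\pi(u),\pi(u)\bigr)=0
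\]
has a unique solution $v=v(x,u)$ of least norm, and it depends continuously on $(x,u)\in Q$. By \eqref{eq:alpha} and Taylor's formula we have, uniformly on $Q$,
\begin{align*}
	\rho(x+\alpha_{u,v}(\xi))-\rho(x)
	&=\Re\Bigl[\xi^2\Bigl(\nabla\rho(x)\cdot\pi(u,v)+\tfrac14H_x\bigl(\pi(u),\pi(u)\bigr)\Bigr)\Bigr]\\
	&\quad+\tfrac14|\xi|^2H_x\bigl(\pi(u),\overline{\pi(u)}\bigr)+O(|\xi|^3).
\end{align*}
The first term vanishes. The number $H_x(\pi(u),\overline{\pi(u)})$ is the trace of $H_x$ on the plane with orthonormal basis $\Re\pi(u),\Im\pi(u)$, so it has a positive lower bound on $Q$. By \eqref{eq:scale}, there are therefore $\tau,\kappa>0$ such that
\[
	x+\alpha_{\tau u,\tau^3v}(\xi)\in\Omega,\qquad
	\rho\bigl(x+\alpha_{\tau u,\tau^3v}(\xi)\bigr)\ge\rho(x)+\kappa|\xi|^2
\]
for all $(x,u)\in Q$ and $\xi\in\cd$. Given $f$, choose $u$ by ($*$) with $y=\nabla\rho(f)$. The maps $\tau u$ and $\tau^3v(f,u)$ satisfy the lemma.
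\end{proof}

The next result provides the only deformation that we use. Conditions (i)--(iii) are of the usual Riemann--Hilbert type (compare \cite[Theorem 3.2]{ADFL2}), while (iv) will give completeness.

\begin{theorem}[Riemann--Hilbert deformation with a distance estimate]\label{th:RH}
Let $F\in\Mgot$, let $u,v\colon M\to\C^2$ be continuous, and set
\[
	m=\min\bigl\{\|u(p)+\xi v(p)\|^2:p\in bM,\ \xi\in\cd\bigr\}\ge0.
\]
For every compact set $K\subset\mathring M$ and every $\epsilon>0$ there is $G\in\Mgot$ such that
\begin{itemize}
\item[\rm(i)] $\dist\bigl(G(p),F(p)+\alpha_p(\T)\bigr)<\epsilon$ for all $p\in bM$;
\item[\rm(ii)] $\dist\bigl(G(p),F(p)+\alpha_p(\cd)\bigr)<\epsilon$ for all $p\in M$;
\item[\rm(iii)] $\|G-F\|<\epsilon$ on $K$;
\item[\rm(iv)] $\rad(G)>\rad(F)+m/4-\epsilon$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $2\partial F=\pi(s)\theta$ as in \eqref{eq:spinor}. By Lemma \ref{lem:periods}(a) we may assume that $s$ is nonflat, since a uniformly small change of $s$ with the same periods changes $F$ and $\rad(F)$ arbitrarily little.

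\smallskip\noindent{\em Step 1: Meromorphic data.}
Near $bM$, the function $g=\theta/dh$ is holomorphic and has no zeros. Put $\sigma=g/|g|$. For $\C^2$-valued maps $U,V$ let
\[
	\Phi(p,\xi)=\Re\Bigl(g(p)\int_0^\xi\pi\bigl(U(p)+zV(p)\bigr)\,dz\Bigr).
\]
The choice $U=|g|^{-1/2}u$, $V=|g|^{-1/2}\sigma v$ would give
\[
	\Phi(p,\xi)=\alpha_p(\sigma(p)\xi),\qquad |g|\,\|U+\xi V\|^2=\|u+\sigma\xi v\|^2.
\]
Using Theorem \ref{th:Runge}, we instead take for $U,V$ close approximations of these two maps on $bM$ by meromorphic maps on $R$ with poles only at zeros of $h$. Then we fix $r\in(0,1)$ so close to $1$ that the collar $A=\{p\in M:|h(p)|\ge r\}$ misses $K\cup\{p_0\}$, contains no critical point of $h$, and satisfies
\begin{gather}
	\dist_F(p_0,A)>\rad(F)-\epsilon/2,\label{eq:A1}\\
	\|\Phi(p,\xi)-\alpha_p(\sigma(p)\xi)\|<\epsilon/2\qquad(p\in A,\ \xi\in\cd),\label{eq:A2}\\
	|g(p)|\,\|U(p)+\xi V(p)\|^2\ge m/2\qquad(p\in A,\ \xi\in\cd).\label{eq:A3}
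\end{gather}
Below, $C$ denotes various constants independent of $N$.

\smallskip\noindent{\em Step 2: The deformation.}
Set
\[
	\xi_N=h^{2N+1},\qquad t_N=\sqrt{2N+1}\;h^N(U+\xi_NV).
\]
For large $N$ the map $t_N$ is holomorphic on $M$, and $t_N\to0$ uniformly on compacts in $\mathring M$. On $A$ we have $(2N+1)h^{2N}\theta=g\,d\xi_N$, and hence
\begin{equation}\label{eq:tN}
	\pi(t_N)\,\theta=g\,\pi(U+\xi_NV)\,d\xi_N,\qquad \|t_N\|\le C\sqrt N\,|h|^N.
\end{equation}

Approximate $s+t_N$ on $M$ by a holomorphic map $R\to\C^2$. Its image has measure zero, so subtracting a suitable small constant gives a map without zeros. We thus obtain spinors $\tilde s_N$ with $\|\tilde s_N-s-t_N\|<1/N$ on $M$. They converge to $s$ on $\Gamma$. For large $N$, Lemma \ref{lem:periods}(b) gives maps $s_N=(I+T_N)\tilde s_N$ with $\Pcal(s_N)=\Pcal(s)$. Since $T_N\to0$ on $M$, these are again spinors, and
\begin{equation}\label{eq:sN}
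	\|s_N-s-t_N\|\le\epsilon_N(1+\|t_N\|)\ \text{ on }M,\qquad\text{where }\epsilon_N\to0.
\end{equation}
Let $G_N\in\Mgot$ be defined by \eqref{eq:W} with $\tilde s=s_N$. We show that $G=G_N$ satisfies the theorem for large $N$.

On compacts in $\mathring M$ we have $s_N\to s$ and $G_N\to F$ uniformly. This gives (iii). It also gives (ii) on $M\setminus A$, because $\alpha_p(0)=0$.

\smallskip\noindent{\em Step 3: The position of the collar.}
We claim that
\[
	E_N(p):=G_N(p)-F(p)-\Phi(p,\xi_N(p))\longrightarrow0\quad\text{uniformly on }A.
\]
The map $\Phi$ is the real part of a polynomial in $\xi$ without constant term, whose coefficients are holomorphic near $A$. By \eqref{eq:tN}, the differential of $p\mapsto\Phi(p,\xi_N(p))$ thus differs from $\Re(\pi(t_N)\theta)$ by at most $C|\xi_N|\,|dh|$. Furthermore,
\[
	\pi(s_N)-\pi(s)-\pi(t_N)=2\pi(s,t_N)+\pi(s_N-s-t_N,\ s_N+s+t_N).
\]
It follows from \eqref{eq:tN} and \eqref{eq:sN} that
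\[
	\|dE_N\|\le C\Bigl(\sqrt N\,|h|^N+\epsilon_N\bigl(1+N|h|^{2N}\bigr)\Bigr)|dh|\quad\text{on }A.
\]
The map $h\colon A\to\{r\le|z|\le1\}$ is a covering. Hence each point of $A$ is joined to $\{|h|=r\}$ by an arc which $h$ maps bijectively onto a radial segment. The variation of $E_N$ along this arc is at most
\[
	C\int_0^1\Bigl(\sqrt N\,x^N+\epsilon_N\bigl(1+Nx^{2N}\bigr)\Bigr)dx\le C\bigl(N^{-1/2}+2\epsilon_N\bigr).
\]
Since $E_N\to0$ uniformly on $\{|h|=r\}$, the claim follows. As $|\sigma\xi_N|\le1$ on $A$, with equality on $bM$, the claim and \eqref{eq:A2} give (i), and also (ii) on $A$.

\smallskip\noindent{\em Step 4: The distance to the boundary.}
The ratio $\|s_N\|^2/\|s\|^2$ of the length elements tends to $1$ uniformly on $\{|h|\le r\}$. By \eqref{eq:A1}, we have for large $N$
\begin{equation}\label{eq:inner}
	\dist_{G_N}(p_0,A)>\rad(F)-\epsilon/2.
\end{equation}
This proves (iv) if $m=0$, so assume that $m>0$. For large $N$, the set $B_N=\{p\in M:|\xi_N(p)|\ge1/2\}$ lies in $A$. By \eqref{eq:A3} we have $\|t_N\|^2\ge N/C$ on $B_N$. Hence \eqref{eq:sN} shows that $\|s_N\|/\|t_N\|=1+o(1)$ uniformly on $B_N$. There, the length element of $G_N$ therefore satisfies
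\[
	\|s_N\|^2|\theta|=(1+o(1))\,|g|\,\|U+\xi_NV\|^2\,|d\xi_N|\ge\Bigl(\frac m2-o(1)\Bigr)|d\xi_N|.
\]
After first reaching $A$, any path from $p_0$ to $bM$ contains a subarc in $B_N$ along which $|\xi_N|$ goes from $1/2$ to $1$. This subarc has length at least $m/4-o(1)$, uniformly over all paths. Together with \eqref{eq:inner}, this proves (iv).
\end{proof}

Using flat discs, we obtain the completeness lemma (compare \cite[Lemma 4.1]{ADFL1}).

\begin{lemma}\label{lem:complete}
Every $F\in\Mgot$ is a uniform limit on $M$ of immersions $G\in\Mgot$ with $\rad(G)$ arbitrarily large.
\end{lemma}

\begin{proof}
Let $n$ be a positive integer, put $r=n^{-2/3}$, and pick $x_0\in\R^3$ with $\|x_0\|=r$. Starting from $G_0=F$, we construct $G_1,\dots,G_n\in\Mgot$ such that, with $y_k=G_k-F+x_0$,
\[
	0<\|y_k\|^2\le(2k+1)r^2\ \text{ on }bM,\qquad \rad(G_k)\ge kr/5.
\]
Given $G_k$, use ($*$) and the Tietze theorem to find a continuous map $u\colon M\to\C^2$ with $\|u\|^2=r$ and $y_k\cdot\pi(u)=0$ on $bM$. Take $v=0$. Then $m=r$, and Pythagoras' theorem gives
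\[
	\|y_k(p)+\alpha_p(\xi)\|^2=\|y_k(p)\|^2+r^2\qquad(p\in bM,\ \xi\in\T).
\]
Parts (i) and (iv) of Theorem \ref{th:RH}, applied to $G_k$ with a small $\epsilon$, provide $G_{k+1}$.

Finally, $\rad(G_n)\ge n^{1/3}/5$, while the maximum principle gives $\|G_n-F\|\le(1+\sqrt{2n+1})\,n^{-2/3}$ on $M$. Let $n\to\infty$.
\end{proof}

We turn to properness. In the next result the map $w$ is only continuous.

\begin{proposition}[Lifting the boundary through noncritical levels]\label{prop:lifting}
Let $b\in\R$, and let $\Omega\subset D$ be an open set containing $\{\rho\le b\}$. Let $F\in\Mgot$, and let $w\colon M\to\R^3$ be a continuous map with $(F+w)(M)\subset\Omega$. Put $a=\min_{bM}\rho(F+w)$, and assume that $\rho$ has no critical value $c$ with $a\le c\le b$. For every compact set $K\subset\mathring M$ and every $\delta>0$ there is $G\in\Mgot$ such that
\begin{itemize}
\item[\rm(a)] $(G+w)(M)\subset\Omega$, and $\rho(G+w)>\rho(F+w)-\delta$ on $M$;
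\item[\rm(b)] $\|G-F\|<\delta$ on $K$;
\item[\rm(c)] $\rho(G+w)>b$ on $bM$.
\end{itemize}
\end{proposition}

\begin{proof}
If $a>b$, take $G=F$. Otherwise, choose $b'>b$ such that $L=\{a\le\rho\le b'\}$ lies in $\Omega$ and contains no critical point. Let $\kappa$ be given by Lemma \ref{lem:discs}. It suffices to show that, whenever $F\in\Mgot$ and $f=F+w$ satisfy $f(M)\subset\Omega$ and $\rho(f)\ge a$ on $bM$, we can achieve (a), (b), and
\begin{itemize}
\item[\rm(c$'$)] $\rho(G+w)>\min\{\rho(f)+\kappa/2,\ b\}$ on $bM$.
\end{itemize}
Indeed, the proposition follows by applying this $n$ times with $\delta/n$ in place of $\delta$, where $n>2(b-a)/\kappa$.

Let $u,v$ be given by Lemma \ref{lem:discs} for the restriction of $f$ to $J=\{p\in bM:\rho(f(p))<b'\}$. Choose a continuous function $\chi\colon bM\to[0,1]$ which vanishes off $J$ and equals $1$ where $\rho(f)\le b$. Replace $u,v$ by $\chi u,\chi^3v$. These maps extend continuously by zero to $bM$, and then we extend them continuously to $M$. For $p\in bM$, formula \eqref{eq:scale} shows that the disc $f(p)+\alpha_p(\cd)$ lies in $\Omega$ and that
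\[
	\rho\bigl(f(p)+\alpha_p(\xi)\bigr)\ge\rho(f(p))+\kappa\chi(p)^4|\xi|^2,\qquad\xi\in\cd.
\]
For $\xi\in\T$, the right hand side exceeds $\min\{\rho(f(p))+\kappa/2,\ b\}$. By continuity, we may enlarge $K$ so that
\[
	f(p)+\alpha_p(\cd)\subset\Omega\cap\{\rho>\rho(f(p))-\delta\}\qquad\text{for all }p\in\overline{M\setminus K}.
\]
Apply Theorem \ref{th:RH} to $F$, $u$, $v$, and $K$, and note that $(G+w)-f=G-F$. If $\epsilon$ is small enough, then by compactness (i) gives (c$'$), (ii) gives (a) off $K$, and (iii) gives (a) on $K$ as well as (b).
\end{proof}

To pass a critical level we need only the following fact about continuous curves.

\begin{lemma}\label{lem:curves}
Given numbers $c<b$ and $\epsilon>0$, there is $\eta>0$ with the following property. For every continuous map $f\colon bM\to\{c-\eta<\rho<b\}$ there is a continuous map $w\colon M\to\R^3$ such that $\|w\|<\epsilon$ on $M$ and $(f+w)(bM)\subset\{\rho>c\}$.
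\end{lemma}

\begin{proof}
Put $Y=\{\rho>c\}$ and $L=\{c\le\rho\le b\}$. Every point of $L$ lies in the closure of $Y\cap L$ and has arbitrarily small open neighborhoods $W$ for which $W\cap Y$ is connected. This is clear except at a critical point on the level $c$. There we have $\rho=c\pm x_1^2+x_2^2+x_3^2$ in Morse coordinates. A coordinate ball then meets $Y$ in the complement of its center or of a solid double cone, and both assertions hold.

Cover $L$ by such sets $W$ of diameter less than $\epsilon$. Choose $\mu>0$ such that every ball of radius $3\mu$ centered in $L$ lies in one of them. By compactness, there is $\eta>0$ such that every point of $\{c-\eta<\rho<b\}$ is at distance less than $\mu$ from $Y\cap L$.

Given $f$, divide $bM$ into arcs whose images have diameter less than $\mu$. For each division point $p$, choose $\tilde f(p)\in Y\cap L$ with $\|\tilde f(p)-f(p)\|<\mu$. If $\gamma$ is one of the arcs and $p,q$ are its endpoints, then $f(\gamma)$ and $\tilde f(q)$ lie in the ball of radius $3\mu$ about $\tilde f(p)$. This ball lies in one of the sets $W$. Extend $\tilde f$ over $\gamma$ as a path in $W\cap Y$. The resulting map $w=\tilde f-f$ sends $bM$ into the open ball of radius $\epsilon$ about $0$, and it extends to a continuous map of $M$ into this ball.
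\end{proof}

We can now carry out the inductive step.

\begin{lemma}\label{lem:step}
Assume that $c'<c$ and that $\rho$ has no critical values in $(c',c)$. Let $F\in\Mgot$ satisfy $F(M)\subset D$ and $\rho(F)>c'$ on $bM$. For every compact set $K\subset\mathring M$ and all $\delta,\Lambda>0$ there is $G\in\Mgot$ such that
\begin{itemize}
\item[\rm(a)] $G(M)\subset D$, and $\rho(G)>\rho(F)-4\delta$ on $M$;
\item[\rm(b)] $\|G-F\|<2\delta$ on $K$;
\item[\rm(c)] $\rho(G)>c$ on $bM$;
\item[\rm(d)] $\rad(G)>\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Decrease $\delta$ so that $(c,c+\delta]$ contains no critical value. Choose $b>c+\delta$ such that $\Omega=\{\rho<b\}$ contains $F(M)$, and let $\Omega_\epsilon$ be the open $\epsilon$-neighborhood of $\Omega$. Fix $\epsilon>0$ so small that $\Omega_{2\epsilon}\Subset D$ and
\begin{equation}\label{eq:uc}
	|\rho(x)-\rho(y)|<\delta\qquad\text{whenever }x,y\in\Omega_{2\epsilon},\ \|x-y\|<\epsilon.
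\end{equation}
Let $\eta$ be given by Lemma \ref{lem:curves} for $c$, $b$, and $\epsilon$.

Proposition \ref{prop:lifting}, applied in $\Omega$ with $w=0$ and the level $c-\eta$, gives $F'\in\Mgot$ with $F'(M)\subset\Omega$ and $\rho(F')>c-\eta$ on $bM$. Lemma \ref{lem:curves} gives $w$ with $\|w\|<\epsilon$ and $\rho(F'+w)>c$ on $bM$. Note that $(F'+w)(M)\subset\Omega_\epsilon$. We now apply Proposition \ref{prop:lifting} in $\Omega_\epsilon$ to $F'$, this $w$, and the level $c+\delta$. We obtain $G\in\Mgot$ with $(G+w)(M)\subset\Omega_\epsilon$ and $\rho(G+w)>c+\delta$ on $bM$.

In both applications we use the given $K$ and $\delta$, so (b) holds. Since $\|w\|<\epsilon$, we have $G(M)\subset\Omega_{2\epsilon}\subset D$. Hence \eqref{eq:uc} gives (c). It also gives (a), because on $M$
\[
	\rho(G)>\rho(G+w)-\delta>\rho(F'+w)-2\delta>\rho(F')-3\delta>\rho(F)-4\delta.
\]
Conditions (a)--(c) persist under uniformly small changes of $G$, so Lemma \ref{lem:complete} lets us add (d).
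\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose numbers $c_0<c_1<\cdots$ which tend to $+\infty$ and include all critical values of $\rho$, with $c_0<\min_D\rho$. Put $K_0=K\cup\{p_0\}$. We construct $F_j\in\Mgot$ with $F_j(M)\subset D$, and compact sets $K_0\subset K_1\subset\cdots\subset\mathring M$, such that for every $j\ge1$:
\begin{itemize}
\item[\rm(i$_j$)] $\rho(F_j)>\rho(F_{j-1})-2^{-j}$ on $M$;
\item[\rm(ii$_j$)] $\|F_j-F_{j-1}\|<2^{-j}\epsilon$ and $\rho(F_j)<\rho(F_{j-1})+2^{-j}$ on $K_{j-1}$;
\item[\rm(iii$_j$)] $\|dF_j\|\ge\exp(-2^{-j})\,\|dF_{j-1}\|$ on $K_{j-1}$;
\item[\rm(iv$_j$)] $\rho(F_j)>c_j$ on $M\setminus K_j$;
\item[\rm(v$_j$)] $\dist_{F_j}(p_0,M\setminus K_j)>j$.
\end{itemize}
Given $F_{j-1}$ and $K_{j-1}$, apply Lemma \ref{lem:step} with $c'=c_{j-1}$, $c=c_j$, $\Lambda=j$, and a compact neighborhood of $K_{j-1}$ in $\mathring M$. For small $\delta$, the resulting map $F_j$ satisfies (i$_j$) and (ii$_j$), and also (iii$_j$) by the interior estimates for harmonic functions. Conditions (iv$_j$) and (v$_j$) then hold for every sufficiently large compact set $K_j\subset\mathring M$. We choose one that contains $K_{j-1}$ and $\{p\in M:|h(p)|\le1-1/j\}$.

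By (ii$_j$), the sequence $F_j$ converges uniformly on compacts in $\mathring M$ to a map $F$ with $\|F-F_0\|<\epsilon$ on $K$. The derivatives converge as well. Thus $F$ is harmonic, satisfies $\partial F\cdot\partial F=0$, and has the same flux as $F_0$.

On $K_j$, all $F_k$ with $k\ge j$ take values in the compact set $\{\rho\le\max_M\rho(F_j)+1\}$. Hence $F(\mathring M)\subset D$. Conditions (iii$_k$) for $k>j$ give $\|dF\|\ge e^{-1}\|dF_j\|$ on $K_j$, so $F$ is a conformal minimal immersion. By the same inequality and (v$_j$), every path from $p_0$ that leaves $K_j$ has length at least $j/e$ in the metric induced by $F$. Hence $F$ is complete. Finally, (iv$_j$) and (i$_k$) for $k>j$ give $\rho(F)>c_j-1$ on $\mathring M\setminus K_j$. Therefore $F\colon\mathring M\to D$ is proper.
\end{proof}

\end{document}
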